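\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\pf}{\noindent\textbf{Proof:}~~}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\w}{\omega}
\newcommand{\tw}{\tilde\omega}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\oo}{\mathrm{o}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
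\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hf}{\frac12}

\title{Pairs of Ising vectors and the lattice $E_8\oplus A_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the pairs of Ising vectors that can occur in a unitary VOA,
with no assumption on the weight one space.
The subalgebra generated by any such pair embeds in the lattice VOA of type $E_8\oplus A_1$,
and the pair belongs to one of two families parametrized by the compact Lie group $E_8$.
In particular its central charge is at most $9$.
A generic member of the first family generates the whole of $V_{E_8}$.
\end{abstract}

\tableofcontents

\section{Introduction}

An Ising vector $e$ of a vertex operator algebra (VOA) $V$ generates a copy of $L(\hf,0)$.
Miyamoto \cite{Mi1} attached to it an automorphism $\tau_e$, which negates the
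$L(\hf,\frac1{16})$-isotypical part of $V$ and fixes the rest.
On the moonshine VOA these are the 2A-involutions of the Monster.

The first question about Ising vectors is how two of them can interact.
When $V$ is unitary and $V_1=0$, Sakuma \cite{Sa} showed that there are nine possibilities
for the Griess algebra they generate.
The nine algebras had been constructed from the nodes of the affine $E_8$ diagram in
\cite{LYY1,LYY2}, following McKay's observation on the Monster.
The generated VOA was identified in \cite{Mi2,SY,Zh,JZ} for all types except 4A.
Related classifications are known for Ising vectors of $\sigma$-type \cite{JLY} and for
pairs of $\sqrt2E_8$-sublattices \cite{GL}.
Lam and Yamauchi \cite{LY} characterized a series of VOAs $A(\hf,c_n^1)$, each containing an
Ising vector, by their 3-dimensional Griess algebras.

These results on VOAs all assume $V_1=0$.
Without this assumption, $V_2$ is no longer a Griess algebra (see \cite{DO} for a substitute),
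Ising vectors move in continuous families, and $\tau_e\tau_f$ can have infinite order.
Our aim is to solve the problem in this generality.
Let $\eps\in V_{E_8}$ be an Ising vector attached to a lattice vector of norm $4$.
Let $\eps'\in V_{E_8}\otimes V_{A_1}$ be an Ising vector attached to the sum of a root of
$E_8$ and a root of $A_1$.

\begin{thm}\label{main}
Let $e$ and $f$ be Ising vectors of a compact VOA.
Then there are an embedding $\la e,f\ra\to V_{E_8}\otimes V_{A_1}$ and an element $g$ of the
compact group $E_8$ such that $\{e,f\}$ is mapped to $\{\eps,g\eps\}$ or to $\{\eps',g\eps\}$.
In particular, the central charge of $\la e,f\ra$ is at most $9$.
\end{thm}

No rationality is assumed. The next result shows that the factor $V_{E_8}$ cannot be made smaller.

\begin{thm}\label{generic}
For $g$ in a dense open subset of $E_8$, the vectors $\eps$ and $g\eps$ generate $V_{E_8}$.
The isomorphism classes of these pairs form a manifold of dimension $38$.
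\end{thm}

Thus the $E_8$ of McKay's observation is not a feature of moonshine-type VOAs only.
It governs every pair of Ising vectors.

The proof depends on whether the zero-mode of an Ising vector has the eigenvalue $1/2$ on $V_1$.
If it does, we call the vector \emph{free}, and otherwise \emph{isolated}.
Two free vectors are controlled by the Lie algebra $V_1$.
Two isolated vectors can be moved by inner automorphisms to one of Sakuma's pairs,
and the motion is then described by means of parafermion algebras.
For a mixed pair, either an extension of the VOA makes both vectors free, or the
pair is determined by an algebra $A(\hf,c_n^1)$ with $n\in\{1,2,3,5,6,7\}$.
This is where the characterization in \cite{LY} is needed.

Section 2 collects the tools and the known results we use.
Sections 3, 4 and 5 treat free, isolated and mixed pairs, and together prove Theorem \ref{main}.
Theorem \ref{generic} is proved in Section 6.

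\paragraph{Notation and terminology.}
A \emph{compact} VOA is a simple unitary VOA of CFT-type, with Hermitian form $(\,|\,)$.
The \emph{norm} of $x$ is $(x|x)$.
Virasoro vectors are Hermitian.
Subalgebras and embeddings are unitary but need not preserve the conformal vector (cf.~\cite{CKLW}).
The subalgebra generated by $S$ is $\la S\ra$, and $\oo(a)$ is the zero-mode of $a$.
If $a$ is a Virasoro vector, then $\oo(a)\geq0$ and its kernel is the commutant of $a$.
Two Virasoro vectors commute if and only if they are orthogonal.
We put $c_n=1-6/((n+2)(n+3))$.

The Hermitian vectors of weight one are called \emph{currents}.
They form a compact Lie algebra $\g$, and we write $\exp(x)=e^{2\pi i x_{(0)}}$ for $x\in\g$.
For a Lie subalgebra $\fl$, the VOA $\la\fl\ra$ is a tensor product of Heisenberg and integrable affine VOAs.
It depends only on $\fl$ and its inner product, and its conformal vector is denoted by $\w_\fl$.
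An $\su(2)$ of level $k$ has coroots of norm $2k$.
A \emph{root $\su(2)$} is the subalgebra $\fs_\beta$ of a long root $\beta$, for some Cartan subalgebra.
A current $\gamma$ of norm $4$ is a \emph{lattice current} if its Heisenberg algebra extends to
a subalgebra $V_{\Z\gamma}$. Then $\gamma_{(0)}$ has integral eigenvalues, and the Ising vectors of $V_{\Z\gamma}$ are
\[
 e_\gamma(\zeta)=\tfrac1{16}\gamma_{(-1)}^2\vac+\tfrac14(\zeta e^\gamma+\bar\zeta e^{-\gamma}),\qquad|\zeta|=1 .
\]
A pair $(e,f)$ is \emph{standard} if it satisfies the conclusion of Theorem \ref{main}.
Equal or commuting vectors form a standard pair.

\section{Ising vectors and currents}

\subsection{Free and isolated Ising vectors}

For an Ising vector $e$, let $\g=\fk_e\oplus\fm_e\oplus\fp_e$ be the decomposition under $\oo(e)$,
with eigenvalues $0,\hf,\frac1{16}$.
So $e$ is free if $\fm_e\ne0$ and isolated if $\fm_e=0$.

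\begin{lem}\label{free}
Let $e$ be free and $N=\dim\fm_e+1$.
Then $\la e,\fm_e\ra$ is the even part of the algebra of $N$ free fermions.
Every $\gamma\in\fm_e$ of norm $4$ is a lattice current with $e\in V_{\Z\gamma}$ and $\tau_e=\exp(\gamma/2)$.
If $N=2$, the eigenvalues of $\gamma_{(0)}$ on $V_1$ lie in $\{0,\pm1\}$.
\end{lem}

\pf
The space $\fm_e$ corresponds to the weight $1/2$ space of the commutant superalgebra of $e$
(\cite{Y}, \cite[Proposition 3.1]{LY}), which generates $N-1$ free fermions.
This gives the first two assertions.
An eigenvalue $j$ on $V_1$ satisfies $j^2/8\le1$.
If $j=\pm2$ occurs, then the top level of a copy of $V_{\Z\gamma+\gamma/2}$ lies in $V_1$,
and it contains a new vector of $\oo(e)$-eigenvalue $1/2$.
\qed

\begin{lem}\label{conj}
Every Ising vector of $V_{E_8}$ is conjugate to $\eps$ under $E_8$, and $\dim\fk_\eps=105$.
\end{lem}

\pf
The trace of $\oo(a)$ on $V_1$ is an $E_8$-invariant linear form in $a\in V_2$, so it equals $62(\w|a)$.
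For an Ising vector $e$ this is $31/2$. Since $\dim\fp_e\le128$, the vector $e$ is free.
Its lattice current is conjugate to a norm $4$ vector of $E_8$, and these form one orbit.
Then $\dim\fp_e=128$ and $\dim\fm_e=15$.
\qed

\subsection{Amalgams and extensions}

\begin{lem}\label{amal}
Let $A,B$ be subalgebras of a compact VOA.
Two embeddings $\phi:A\to V'$ and $\psi:B\to V'$ with $(\phi a|\psi b)=(a|b)$ for all $a\in A$, $b\in B$
extend to an embedding of $\la A,B\ra$.
\end{lem}

\pf
A vacuum correlation function of elements of $A$ and $B$ is rational and does not depend on their order.
Place the elements of $A$ to the left.
By invariance of the form, the coefficients are then inner products $(a|b)$.
So all correlation functions are preserved, and by positivity the evident map is a well-defined isometry.
\qed

\begin{lem}\label{lat}
Let $\phi:W\to V'$ be an embedding of a subalgebra, and let $\gamma\in W$.
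If $\gamma$ and $\phi\gamma$ are lattice currents of the ambient VOAs, then $\phi$ extends to $\la W,V_{\Z\gamma}\ra$.
The only condition on the isomorphism $V_{\Z\gamma}\to V_{\Z\phi\gamma}$ extending $\gamma\mapsto\phi\gamma$
is that it agrees with $\phi$ on $W\cap V_{\Z\gamma}$.
\end{lem}

\pf
The algebra $V_{\Z\gamma}$ is the kernel of $L(0)-\oo(\w_{\R\gamma})$, an operator which preserves $W$.
So the orthogonal projection of $W$ to $V_{\Z\gamma}$ is the projection to $W\cap V_{\Z\gamma}$,
and it commutes with $\phi$.
This intersection is $V_{m\Z\gamma}$ for some $m\ge0$, where $m=0$ stands for the Heisenberg algebra.
The restriction of $\phi$ to it extends to $V_{\Z\gamma}$. Now apply Lemma \ref{amal}.
\qed
\medskip

Let $L(n)$ be the level $n$ affine VOA of $\su(2)$ and $K(n)$ the commutant of a coroot $h$ in it.
We use the following facts on this parafermion algebra \cite{ALY,DW}.
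Its irreducible modules are the $M^{\ell,m}$ with $|m|\le\ell\le n$ and $m\equiv\ell \bmod 2$.
Their lowest weights are $\ell(\ell+2)/(4(n+2))-m^2/(4n)$.
The modules $M^{\ell,0}$ are closed under fusion.
The algebra $L(n)$ is a $\Z_n$-graded simple current extension of $K(n)\otimes V_{\Z h}$, and
$M^{\ell,0}\otimes V_{\Z h}$ induces to the integrable module of spin $\ell/2$.

The next lemma performs a simple current extension inside an arbitrary compact VOA.
Its proof uses the familiar device of extending locality from a generating subspace.

\begin{lem}\label{ext}
Let $K\subset K'$ be $L(\hf,0)^{\otimes2}\subset V_{\Z\gamma}$ or $K(n)\otimes V_{\Z h}\subset L(n)$.
Let $W=\bigoplus_\lambda M_\lambda\otimes C_\lambda$ be a compact VOA containing $K$, decomposed into irreducible $K$-modules.
Suppose that each $M'_\lambda=K'\boxtimes_KM_\lambda$ is an untwisted $K'$-module, and that
$W'=\bigoplus_\lambda M'_\lambda\otimes C_\lambda$ has one-dimensional weight zero space.
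Then $W'$ is a compact VOA containing $K'$.
It is graded by $\Z_2$ or $\Z_n$, with neutral component $W$.
\end{lem}

\pf
The vertex operator of $W$ has the form
$Y(m\otimes c,z)=\sum_i\mathcal Y_i(m,z)\otimes\mathcal Z_i(c,z)$,
where the $\mathcal Y_i$ are intertwining operators for $K$ (cf.~\cite{ADL}).
Each $\mathcal Y_i$ extends to a graded intertwining operator for $K'$ between the induced modules \cite{CKM}.
So every $a\in W$ defines a translation covariant field $Y'(a,z)$ on $W'$.
It is local to the fields of $K'$ and restricts to $Y(a,z)$ on $W$.

Let $X(z,w)=(z-w)^r[Y'(a,z),Y'(b,w)]$ with $r$ so large that $X$ kills $W$.
For $k\in K'$, $v\in W$ and large $p$ we have $(x-z)^p(x-w)^pX(z,w)Y(k,x)v=0$.
Since $Y(k,x)v$ is a Laurent series in $x$, the prefactor can be cancelled.
Hence $X=0$ on $W'$, and $W'$ is a VOA by the existence theorem \cite{K}.

The modules $M_\lambda'$ are unitary, so the form of $W$ extends to a positive definite form on $W'$
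which is $K'$-invariant and makes the graded components orthogonal.
For a Hermitian quasi-primary $a\in W$, the difference between $Y'(a,z)$ and its adjoint field
is local to $K'$ and kills $W$. It vanishes by the same argument.
Hence $W'$ is unitary \cite[Proposition 5.17]{CKLW}.
\qed

\begin{cor}\label{partner}
Let $a,b$ be orthogonal Ising vectors of a compact VOA $W$, with $a$ isolated and $\tau_a\tau_b=1$.
Then $W$ is the fixed subalgebra of an involution $\iota$ of a compact VOA $W'$ which has a lattice
current $\gamma$ with $\iota\gamma=-\gamma$, $a=e_\gamma(1)$ and $b=e_\gamma(-1)$.
In particular $a$ is free in $W'$.
\end{cor}

\pf
The condition $\tau_a\tau_b=1$ makes the induced modules untwisted.
A second vector of weight zero in $W'$ would come from a current in $\fm_a$.
\qed

\subsection{Compact Lie algebras}

Let $\sigma,\sigma'$ be involutions of a compact simply connected Lie group $G$.
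Their fixed groups $K,K'$ are connected.
If $\fa$ is maximal abelian in the intersection of their $(-1)$-eigenspaces, then \cite{Ma}
\begin{equation}\label{KAK}
 G=K\exp(\fa)K' .
\end{equation}
Suppose $\sigma=\exp(x/2)$ and $\sigma'=\exp(y/2)$ for coweights $x,y$ of one Cartan subalgebra.
Then $\fa$ can be taken to be spanned by vectors $X_\beta\in\fs_\beta$, for strongly orthogonal roots $\beta$
with $\beta(x)$ and $\beta(y)$ odd \cite[Ch.~VI.7]{Kn}.

\begin{lem}\label{lie}
(1) Suppose $x$ has eigenvalues in $\{0,\pm1\}$ on a compact Lie algebra, and $\fa$ is an abelian subspace negated by $\exp(x/2)$.
Then $x$ and $\fa$ generate $\R x^\perp\oplus\fs_1\oplus\dots\oplus\fs_r$, where
$\fs_i\cong\su(2)$ has orthogonal coroots $h_i,X_i$, and
\[
 x=x^\perp+\tfrac12\textstyle\sum h_i,\qquad \fa\subset\sum\R X_i .
\]
An automorphism which negates $x$ and is $\pm1$ on $\fa$ negates $x^\perp$ and the $h_i$, and is $\pm1$ on the $X_i$.
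\\
(2) Two root $\su(2)$'s of a simple Lie algebra generate one of
\begin{equation}\label{list}
 \su(2),\quad\su(3),\quad G_2,\quad\so(m)\ (4\le m\le8),
\end{equation}
and this algebra embeds in $\so(8)$ with index one.
\end{lem}

\pf
(1): Conjugate $\fa$ into the span of the $X_\beta$.
Discard the $\beta$ which do not occur.
Replace those $\fs_\beta$ whose coordinates on $\fa$ agree up to sign by their diagonal.
Then $x^\perp$ and $h_i/2$ are the components of $x$ in the eigenspaces of $(\mathrm{ad}\,A)^2$ for generic $A\in\fa$,
and $X_i$ is proportional to $[x,[A,h_i]]$.
\\
(2): By folding we may assume that the algebra is simply laced.
Apply \eqref{KAK} with $x=y=\alpha$ a root, and note that $K$ normalizes $\fs_\alpha$.
We may take $(\alpha|\beta)=1$ for all $\beta$.
There are at most four $\beta$, and if there are four then their sum is $2\alpha$.
So $\alpha$ and the $\beta$ span a root system $A_1$, $A_2$, $A_3$ or $D_4$.
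The algebra generated is $\su(2)^2$ or a simple subalgebra of index one in $\so(8)$.
\qed

\subsection{The nine dihedral algebras and the algebras $A(\hf,c_n^1)$}

Let $M=\sqrt2E_8$ and $\h=\R\otimes M$. Since $M$ embeds in $E_8$, we have $V_M\subset V_{E_8}$.
For an irreducible subsystem $R$ of $E_8$ with Coxeter number $h_R$, the vector
\[
 \tw_R=\frac{1}{h_R+2}\Bigl(2\w_{\R R}+\sum_{\beta\in R}e^{\sqrt2\beta}\Bigr)\in V_M
\]
is a Virasoro vector of central charge $2\,\mathrm{rank}(R)/(h_R+2)$ \cite{DLMN}.
The vector $\hat e=\tw_{E_8}$ is an Ising vector, and $\oo(\hat e)=1/16$ on $\h$.
For $R=A_{n-1}$, the algebra $V_{\sqrt2R}$ is the commutant of $h$ in $V_{A_1}^{\otimes n}\supset L(n)$.
In it, $K(n)$ has conformal vector $\tw_R$ and is the kernel of $L(0)-\oo(\tw_R)$ \cite{LYa}.

Removing a node with label $n$ from the affine $E_8$ diagram leaves a root system $\bigoplus R_j$ of index $n$.
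This defines an automorphism $\rho\in\exp(\h)$ of order $n$.
\[
\begin{array}{c|ccccccccc}
\text{type}&1A&2A&3A&4A&5A&6A&4B&2B&3C\\ \hline
\bigoplus R_j&E_8&A_1E_7&A_2E_6&A_3D_5&A_4A_4&A_1A_2A_5&A_1A_7&D_8&A_8\\
2^{10}(\hat e|\rho\hat e)&256&32&13&8&6&5&4&0&4
\end{array}
\]
Write $\tw_j$ and $h_j$ for $\tw_{R_j}$ and $h_{R_j}$. The average of the vectors $\rho^k\hat e$ is
\begin{equation}\label{avg}
 \bar e=\sum_j\frac{h_j+2}{32}\,\tw_j .
\end{equation}
Let $U_{nX}$ be the kernel of $L(0)-\sum\oo(\tw_j)$ in $V_M$.

\begin{thm}\label{known}
(1) \cite{LYY2} The VOA $U_{nX}$ and its Griess algebra are generated by $\hat e$ and $\rho\hat e$.
\\
(2) \cite{Sa,IPSS,HRS} Let a real commutative algebra with a positive definite invariant form be generated by two elements $a$
of norm $1/4$ with $a^2=2a$. Suppose each acts with eigenvalues in $\{2,0,\hf,\frac1{16}\}$, the eigenvalue $2$ being simple,
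and obeys the Ising fusion rules.
Then the algebra with its generators is isomorphic to the Griess algebra of some $U_{nX}$ with $\hat e,\rho\hat e$.
\\
(3) \cite{Mi2,SY,Zh,JZ} A compact VOA with $V_1=0$ generated by Ising vectors $e,f$ of type $nX\ne4A$ is isomorphic to $U_{nX}$.
\end{thm}

By the list of Ising vectors of $U_{nX}$ in \cite{LYY2}, the isomorphism in (3) can be chosen to send $e$ to $\hat e$
and $f$ to $\rho^k\hat e$ with $k$ prime to $n$.

\begin{thm}[\cite{LY}, Theorem 3.5 and Propositions 4.1, 4.2, 4.5]\label{LY}
The compact VOA $A(\hf,c_n^1)$ is generated by its 3-dimensional Griess algebra.
This has a basis consisting of an Ising vector $a$ with $\tau_a=1$ and orthogonal Virasoro vectors $u,v$
of central charges $c_n,c_{n+1}$, where $(a|u)=n/(8(n+3))$. The kernel of $\oo(v)$ is $\la u\ra$.
Any copy of this Griess algebra in a compact VOA generates $A(\hf,c_n^1)$.
\end{thm}

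In \cite{LY} the ambient VOA has $V_1=0$.
The proof uses this only to see that $a_{(2)}\w=0$ and that the weight $3/2$ generator $G$
of the commutant superalgebra has $G_{(1)}G=0$.
In a compact VOA the first is automatic and the second follows from skew-symmetry.

\section{Two free Ising vectors}

\begin{prop}\label{ff}
A pair of free Ising vectors is standard.
\end{prop}

\pf
Choose lattice currents with $e\in V_{\Z\gamma}$ and $f\in V_{\Z\gamma'}$.
By Lemmas \ref{conj} and \ref{lat}, it is enough to embed a Lie subalgebra containing $\gamma$ and $\gamma'$
isometrically in the currents of $V_{E_8}\otimes V_{A_1}$ as follows.
One of $\gamma,\gamma'$ must go to a lattice current of $V_{E_8}$.
The other must do the same, or go to a conjugate of the sum of a root of $E_8$ and a root of $A_1$.

We first reduce to a lattice VOA.
Choose a Cartan subalgebra of $\g$ containing $\gamma$ and a conjugate $\delta$ of $\gamma'$.
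By folding and diagonal embeddings, $\la[\g,\g]\ra$ embeds in $V_Q$ for a root lattice $Q$
whose roots restrict to roots of $\g$.
Since $\gamma_{(0)}$ and $\delta_{(0)}$ have integral eigenvalues, $L=Q+\Z\gamma+\Z\delta$ is an even lattice.
Lemma \ref{lat} embeds $\la\g,V_{\Z\gamma},V_{\Z\delta}\ra$ in the tensor product of $V_L$ and a Heisenberg algebra.
So we may assume $V=V_L$.

Now either $\gamma$ is a sum of two orthogonal roots of $L$, or it is \emph{minuscule}, that is,
it pairs with every root to $0$ or $\pm1$. The same holds for $\delta$.

\emph{Both are sums of roots.}
Then $\gamma$ and $\gamma'$ lie in the algebra generated by four root $\su(2)$'s.
Those contained in one simple ideal lie in a subalgebra that embeds in $E_8$ with index one.
Indeed, in type $A$ they act on a complex subspace of dimension at most $8$, and in type $D$ on a real subspace of dimension at most $16$.
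If there are at most two of them in the ideal, $E_8$ can be replaced by $D_4$, by Lemma \ref{lie}.
According to their distribution among the ideals, we obtain an embedding in $E_8$, in $E_8\oplus A_1$,
or in one of the subalgebras $D_4^2$, $D_4A_1^2$, $A_1^4$ of $E_8$.

\emph{Both are minuscule.}
By \eqref{KAK} we may assume $\gamma'=\exp(A)\delta$ with $A\in\sum\R X_\beta$, where the $\beta$ are orthogonal roots
with $(\beta|\gamma)=1$ and $(\beta|\delta)=\pm1$.
Put $p=(\gamma|\delta)$. Since $\gamma\pm\delta$ has norm $8\pm2p$, at most $4\pm p$ of the $\beta$ have $(\beta|\delta)=\pm1$.
Take orthogonal roots $\beta_1,\dots,\beta_8$ of $E_8$ whose half sum is in $E_8$.
Send $\gamma$ to this half sum, send $\delta$ to the half sum with $4-p$ signs changed, and send the $\beta$ to suitable $\beta_l$.
This preserves all inner products.

\emph{Only $\gamma$ is minuscule.}
Then $\gamma'$ lies in a sum of two root $\su(2)$'s.
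After conjugation by the centralizer of $\gamma$, we place both in the subalgebra of a root subsystem $R$.
We then find an embedding $R\subset E_8$ and a root $\mu$ of $E_8$ with $(\mu|r)=(\gamma|r)$ for $r\in R$.
Sending $\gamma$ to the sum of $\mu$ and a root of $A_1$ finishes the proof.

Suppose the two $\su(2)$'s lie in different ideals.
Apply \eqref{KAK} in each, with $x=\gamma$ and $y$ a root.
As in Lemma \ref{lie}, we get $R=R_1\oplus R_2$ with $R_i\in\{A_1,A_2,A_3,D_4\}$, and $\gamma$ is not zero on a factor $D_4$.
So $\gamma|_{R_i}$ is the restriction of a minuscule weight $\mu_i$ of $D_4$.
By triality, $\mu=\mu_1+\mu_2$ is a root of an overlattice $E_8$ of $D_4^2$.

Suppose they lie in one ideal. If $\gamma$ acts trivially on it, then $e$ and $f$ commute.
In types $A$ and $D$, take the smallest $\gamma$-stable subspace of the natural module containing the support of both.
This gives $R\subset A_7$ or $R\subset D_8$ with $\mu=(\pm\hf,\dots,\pm\hf)$, or
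$R\subset D_5\subset D_8$ with $\mu=(1,0,\dots,0,1)$.
In types $E_6$ and $E_7$, every minuscule weight is the restriction of a root of $E_8$.
\qed

\section{Two isolated Ising vectors}

In this section $e$ and $f$ are isolated, possibly equal, and $\fa$ is a maximal abelian subspace of $\fp_e\cap\fp_f$.
Put $f_t=\exp(t)f$ for $t\in\fa$. We call $t$ a \emph{vertex} if $\la e,f_t\ra$ has no currents.
Each vertex has one of the nine types.

\begin{prop}\label{ii}
Vertices exist. Suppose that there is a vertex of type 2B or that there is none of type 4A.
Then $\la e,f,\fa\ra$ embeds in $V_M$ so that $e\mapsto\hat e$ and $\fa$ maps into $\h$.
\end{prop}

\subsection{A substitute for the Griess algebra}

Let $B$ be the real space of Hermitian quasi-primary vectors of weight two.
It has the commutative product $a\circ b=\hf(a_{(1)}b+b_{(1)}a)$, for which the form is invariant.
The current $j(a,b)=i\,a_{(2)}b$ is antisymmetric in $a,b$.
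Up to a fixed non-zero factor, it is the gradient at $0$ of $x\mapsto(a|\exp(x)b)$.

Let $a$ be an isolated Ising vector. For $x\in\fp_a$, skew-symmetry gives
\begin{equation}\label{skew}
 x_{(0)}a=\tfrac1{16}L(-1)x-a_{(0)}x ,
\end{equation}
a vector of norm $\frac{15}{128}(x|x)$.
Decomposing $V$ over $\la a\ra$, we obtain (cf.~\cite{DO})
\[
 B=\R a\oplus B_0\oplus B_{1/2}\oplus B_{1/16}\oplus B_1,\qquad B_1=\{i\,x_{(0)}a\mid x\in\fp_a\},
\]
where the subscript is the eigenvalue of $a\circ$.
The first three summands are fixed by $\tau_a$ and obey the Ising fusion rules.
The last two are negated by $\tau_a$.
The map $j(a,\cdot)$ takes values in $\fp_a$ and kills the first four summands.
The $B_1$-component of $b$ is a fixed non-zero multiple of $i\,j(a,b)_{(0)}a$.

\begin{lem}\label{cocycle}
Let $a,b$ be isolated Ising vectors, and let $\pi$ be the projection to the fixed space of $\tau_a\tau_b$.
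Then $(a|\tau_ba)=(b|\tau_ab)$ and $j(a,b)_{(0)}(\pi a+\pi b)=0$.
\end{lem}

\pf
The numbers $(a|b)$, $|j(a,b)|$ and $|a\circ b|$ are symmetric in $a,b$, and $(b|a\circ b)=2(a|b)$.
They determine the norms of the five components of $b$, and hence $(b|\tau_ab)$.

Put $j=j(a,b)\in\fp_a\cap\fp_b$ and $P=a\circ b-\frac1{16}(a+b)$.
The $\tau_a$-odd part of $P$ is $\kappa j_{(0)}a$ and its $\tau_b$-odd part is $-\kappa j_{(0)}b$, with the same $\kappa\ne0$.
The projection $\pi$ commutes with $\tau_a$, $\tau_b$ and $j_{(0)}$, and $\tau_a=\tau_b$ on its image.
So the two odd parts have the same image under $\pi$.
\qed
\medskip

Define $a_k$ for $k\in\Z$ by $a_0=e$, $a_1=f$ and $a_{k+1}=\tau_{a_k}a_{k-1}$.
The computation in the next proof is that of \cite{Sa}, arranged as in \cite{IPSS}.
What is new is that it needs only three currents to vanish.

\begin{lem}\label{closure}
If $j(a_0,a_1)=j(a_0,a_2)=j(a_{-1},a_1)=0$, then $\la e,f\ra$ has no currents.
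\end{lem}

\pf
Let $s_1,s_2,s_2'$ be the values of $a\circ b-\frac1{16}(a+b)$ on these three pairs.
They are fixed by $\tau_e$ and $\tau_f$.
Put $a=a_0$ and $p_k=\hf(a_k+a_{-k})$.
For $k=1,2$, the components of $p_k$ in $B_0$ and $B_{1/2}$ are, modulo $\R a$,
\[
 x_k\equiv\tfrac78p_k-2s_k,\qquad y_k\equiv\tfrac18p_k+2s_k .
\]
Hence $a\circ s_1\equiv\frac7{16}s_1+\frac7{256}p_1$ modulo $\R a$, and there are similar formulas for $a_{\pm1}\circ s_1$.
From now on we work modulo the span of $a,p_1,s_1$, which is stable under $a\circ$.
We find $m:=p_1\circ s_1\equiv\frac7{512}p_2$ and $q:=p_1\circ p_1\equiv\hf s_2'$. With $r=s_1\circ s_1$,
\[
 x_1\circ x_1\equiv4r-\tfrac72m+\tfrac{49}{64}q,\quad
 y_1\circ y_1\equiv4r+\tfrac12m+\tfrac1{64}q,\quad
 x_1\circ y_1\equiv-4r+\tfrac32m+\tfrac7{64}q .
\]
The first two products have no component in $B_{1/2}$, and the third has none in $B_0$. Solving these equations gives
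\begin{equation}\label{rel}
 q_{1/2}\equiv\tfrac{16}3m_{1/2},\qquad
 4r\equiv\tfrac7{128}s_2'-\tfrac7{96}s_2+\tfrac{49}{3072}p_2 .
\end{equation}
The same relations hold with any $a_k$ in place of $a_0$, with $s_2$ and $s_2'$ exchanged for odd $k$.

Let $S$ be the span of $s_1,s_2,s_2'$ and all $a_k$.
By \eqref{rel}, $S$ is spanned by $s_1,s_2,s_2',a_{-2},\dots,a_2$, and it is stable under $a_0\circ$.
So $j(a_0,S)=0$, and likewise for every $a_k$.
For $k,l\in\{1,2\}$, the sum of $x_k\circ x_l\in B_0$ and $y_k\circ x_l\in B_{1/2}$ lies in $S$.
Hence both terms do, and so $s_k\circ s_l\in S$.
Comparing \eqref{rel} at $a_0$ and $a_1$ expresses $s_2'$ by $s_1,s_2$ and the $a_k$.
Thus $S$ is a subalgebra, and Theorem \ref{known}(2) applies to it.

So $S$ contains Virasoro vectors $\tw_j$ whose sum is the conformal vector of $\la e,f\ra$,
and the average $\bar e$ of the $a_k$ is given by \eqref{avg}.
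Since the $a_k$ are isolated, $\oo(\bar e)\le\frac1{16}$ on $V_1$.
Since $h_j\ge2$, we get $\sum\oo(\tw_j)\le8\,\oo(\bar e)\le\hf$ on $V_1$.
A current of $\la e,f\ra$ would have eigenvalue $1$.
\qed

\subsection{Vertices}

The sequence attached to $(e,f_t)$ is $a_k(t)=\exp(kt)a_k$. Put
\[
 \lambda_k(t)=2^{10}(e|a_k(t)),\qquad\theta=\tau_f\tau_e,\qquad\theta_t=\tau_{f_t}\tau_e=\exp(2t)\theta .
\]
The three currents of Lemma \ref{closure} for $(e,f_t)$ are negated by $\tau_e$ and $\tau_{f_t}$.
For generic $t$, the currents fixed by $\theta_t$ commute with $\fa$, so $\fp_e\cap\fp_{f_t}=\fa$.
By continuity the three currents lie in $\fa$ for all $t$.
The first is proportional to $\nabla\lambda_1$.
By Lemma \ref{cocycle}, the other two are proportional to $\nabla\lambda_2$.
Therefore \emph{$t$ is a vertex if and only if $\nabla\lambda_1(t)=\nabla\lambda_2(t)=0$.}

Write $e=\sum e_\chi$ for the decomposition into joint eigenvectors of $\fa$ and $\theta$, and let $\alpha_\chi\in\fa$ be the $\fa$-weight of $\chi$.
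Apply Lemma \ref{cocycle} to $(e,f_t)$ and to $(e,\theta_te)$. We obtain:
\begin{equation}\label{wall}
 \text{if $\theta_te_\chi=e_\chi\ne0$ and $e_\chi+(f_t)_\chi\ne0$, then $\alpha_\chi\perp\nabla\lambda_1(t),\nabla\lambda_2(t)$.}
\end{equation}
The weights of $e$ span $\fa$ by \eqref{skew}. Choose a basis among them.
For each basis element, the condition $\theta_te_\chi=e_\chi$ prescribes $e^{2\pi i(\alpha_\chi|t)}$ up to sign,
and at least one sign gives $e_\chi+(f_t)_\chi\ne0$. So vertices exist.

Suppose $0$ is a vertex. For a unit vector $x\in\fa$, put $p_j=\hf(h_j+2)(\oo(\tw_j)x|x)\ge0$.
By \eqref{avg} and \eqref{skew},
\begin{equation}\label{pj}
 \sum p_j=1,\qquad2^{10}|x_{(0)}\bar e|^2=4\sum h_jp_j .
\end{equation}

\begin{lem}\label{mom}
For a unit vector $x\in\fp_e$ and $k\le3$, the norm of $x_{(0)}^ke$ does not depend on $V$, $e$ or $x$.
\end{lem}

\pf
The case $k=1$ is \eqref{skew}. Put $X_k=x_{(-1)}^k\vac$. The commutator formula gives
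\[
 \oo(e)X_2=x_{(0)}^2e+\tfrac18X_2,\quad e_{(2)}X_3=-x_{(0)}^3e,\quad e_{(3)}X_3=\tfrac3{16}x,\quad(\oo(e)X_k|X_k)=\tfrac{k\cdot k!}{16}.
\]
The $\oo(e)$-eigenvalues occurring in $X_2$ are $0,\hf,2$, and the last component is $e/4$.
Those occurring in $X_3$ are $\frac1{16},\frac{17}{16},\frac{33}{16}$.
The last component is determined by $e_{(3)}X_3$, since level two of $L(\hf,\frac1{16})$ is one-dimensional.
In each case the other two norms follow from $(X_k|X_k)=k!$ and the mean of $\oo(e)$.
These norms determine those of $x_{(0)}^2e$ and $x_{(0)}^3e$.
\qed

\begin{lem}\label{noE}
Suppose all vertices have type 1A, 2A or 3A, and $0$ is a vertex of type $nA$ with $n$ maximal.
Then $\fa$ commutes with the vector $\tw_j$ of type $E$.
\end{lem}

\pf
Write $a_k=\sum e^{2\pi ik\varphi}x_{\alpha,\varphi}$, where $\varphi\in\frac1n\Z/\Z$ and $x_{\alpha,\varphi}$ has $\fa$-weight $\alpha$.
These vectors are orthogonal.
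For $n=3$ this holds because $\theta$ permutes the $a_k$ cyclically.
For $n=2$, the $\alpha$-components satisfy $|e_\alpha|=|f_\alpha|$ by Lemma \ref{cocycle},
and $(e_\alpha|f_\alpha)$ is real because $\lambda_1$ is even.
With the \emph{masses} $m=2^{10}|x_{\alpha,\varphi}|^2$ we get
\[
 \lambda_k(t)=\sum m\,e^{2\pi ik((\alpha|t)+\varphi)},\qquad\sum m=256 .
\]
We only consider components with $m>0$.
By \eqref{wall}, both gradients are tangent to each \emph{wall} $(\alpha|t)+\varphi\in\Z$ with $\alpha\neq0$.
At a vertex of type $n'A$, all phases $(\alpha|t)+\varphi$ lie in $\frac1{n'}\Z$.

Since $\bar e=\sum x_{\alpha,0}$, formula \eqref{pj} shows that the normals of the walls through $0$ span $\fa$.
So $\fa$ is spanned by lines $\{sd\}$ which are intersections of such walls. Fix one, and put $a=(\alpha|d)$.
Every point where the line crosses a wall is a vertex.
Hence the numbers $a$ are commensurable, and we scale $d$ so that they are coprime integers.
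By Lemma \ref{mom}, their moments are those of the root system $E_8$. With $N=2(d|d)$,
\begin{equation}\label{moments}
 \sum ma^2=60N,\qquad\sum ma^4=36N^2,\qquad\sum ma^6=30N^3 .
\end{equation}
In particular some $|a|$ exceeds $1$.

We claim that the line contains a vertex of type 1A. Suppose not.
If $s_2$ and $s_3$ were vertices of types 2A and 3A, then $4s_2-3s_3$ would be of type 1A.
So all vertices on the line have type $nA$ and lie in $\frac1n\Z$.
Then each component with $a\ne0$ has $a=\pm1$, or $a=\pm n$ and $\varphi=0$.
The second kind occurs, so every point of $\frac1n\Z$ is a vertex, and $\lambda_1$ is constant on $\frac1n\Z$.
This forces $\sum_{a=1}m\,e^{2\pi i\varphi}=0$.
It follows that $\lambda_1$ and $\lambda_2$ are even functions of $s$ with period $1/n$.
So $s=1/(2n)$ is a vertex, a contradiction.

Now measure $s$ from a vertex of type 1A, so that the phases are $as$. Let $m_a$ be the total mass with a given $a$.
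Each point $1/a$ is a vertex, so $|a|\le3$.
If $m_3>0$, then $n=3$.
The conditions $\lambda_1(\frac13)=13$ and $\lambda_1'(\frac13)=0$ give $m_1=54$ and $m_2=27$.
Then $s=\hf$ is a vertex, and $\lambda_1(\hf)=32$ gives $m_3=2$.
If $m_3=0$, then \eqref{moments} gives $N(N-2)(N-4)=0$, so $(m_1,m_2)$ is $(56,1)$ or $(64,14)$.
The second choice has $\lambda_1(\hf)=0$, which is excluded.
The first has $\lambda_1(\frac13)\ne13$, so $n=2$.

In both cases the original vertex is at $s\equiv\pm1/n$, and the components of $\bar e$ are those with $n\mid a$.
They carry the fraction $n/30$ of $\sum ma^2$.
By \eqref{pj} this means $\sum h_jp_j=n$ for $x=d/|d|$.
As $n$ is the Coxeter number of $A_{n-1}$, the coefficient $p_j$ of type $E$ vanishes.
\qed

\subsection{The embedding}

We now prove Proposition \ref{ii}.
Replacing $f$ by $f_t$ does not change $\la e,f,\fa\ra$, so we may move any vertex to $0$.
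Either there is a vertex of type 2B, or there is one of type 3C, 4B, 5A or 6A, or Lemma \ref{noE} applies.

\paragraph{A vertex of type 2B.}
Apply Corollary \ref{partner} to $e,f$ in $W=\la e,f,\fa\ra$.
A current of $W'$ with $\gamma_{(0)}$-eigenvalue $\pm2$ would give a current of $W$ in $\fm_e$ or $\fm_f$.
So Lemma \ref{lie}(1) applies to $\gamma$ and $\fa$. Let $\fl$ be the algebra they generate and $k_i$ the level of $\fs_i$.
Then $8=2(\gamma^\perp|\gamma^\perp)+\sum k_i$.

Do the same for $\hat e$, $\rho\hat e$ and $\h$ in $V_M$, and mark the resulting objects with hats.
Since $\dim\h=8$, there are eight factors, all of level one.
Moreover $\hat\gamma^\perp=0$ and the $\hat X_l$ span $\h$.
Embed $\fs_i$ diagonally in $k_i$ of these factors, using disjoint sets, by
$h_i\mapsto\sum\hat h_l$ and $X_i\mapsto\sum\pm\hat X_l$.
Send $\gamma^\perp$ to half the sum of the remaining $\hat h_l$.
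This embedding of $\la\fl\ra$ commutes with $\iota$, sends $\gamma$ to $\hat\gamma$ and maps $\fa$ into $\h$.

Lemma \ref{lat} extends it by $e^\gamma\mapsto c\,e^{\hat\gamma}$, and we want $c=1$.
If $\gamma^\perp\ne0$, then $c$ is arbitrary.
Otherwise $\la\fl\ra\cap V_{\Z\gamma}=V_{2\Z\gamma}$, and $e^{2\gamma}$ is a multiple of $\prod(E_i)_{(-1)}^{k_i}\vac$,
where $E_i$ is the raising operator of $\fs_i$.
So only $c^2$ is prescribed, and $c^2=\pm1$ because the embedding commutes with $\iota$.
Changing the sign of one $\hat X_l$ changes the sign of $c^2$.
Hence we can take $c=1$. Then $e\mapsto\hat e$ and $f\mapsto\rho\hat e$, as required.

\paragraph{The other vertices.}
Identify $U=\la e,f\ra$ with $U_{nX}$.
Each $R_j$ of type $A_{n_j-1}$ gives a subalgebra $K_j=K(n_j)$ of $U$, and $\sum n_j\le11$.
If there is a factor of type $E$, let $K_E$ be its Virasoro algebra.
Let $K\subset U$ be the tensor product of these subalgebras.
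Let $\fq$ be the space of currents which commute with $K_E$ and have $\oo(\bar e)$-eigenvalue $1/16$. Then $\fa\subset\fq$.

Consider a vector of weight one in a $K$-isotypical component.
Let $p_j$ be $(n_j+2)/2$ times its $\oo(\tw_j)$-eigenvalue.
By \eqref{avg} we have $\sum p_j\le1$, with equality on $\fq$.
So the vector lies in top levels of modules $M^{\ell_j,m_j}$.
If $\ell_j=|m_j|$, then $p_j=\ell_j(n_j-\ell_j)/(4n_j)\le n_j/16$.
Otherwise $p_j\ge1$, with equality only for $M^{2,0}$.
Since $11/16<1$, we conclude that $\fq=\bigoplus\fq_j$, where $\fq_j$ is of type $M^{2,0}$ under $K_j$ and commutes with the other factors.
For $i\ne j$, an element of $[\fq_i,\fq_j]$ would have $\sum p\ge2$.
So the algebras $\la K_j,\fq_j\ra$ commute, and the projection $\fa_j$ of $\fa$ to $\fq_j$ is abelian.

Put $W_j=\la K_j,\fa_j\ra$. It contains only the modules $M^{\ell,0}$, and its currents have $\ell\le2$.
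Lemma \ref{ext}, applied to $W_j\otimes V_{\Z h}$, gives a compact VOA containing $L(n_j)$.
Let $E,h,F$ be the generators of $L(n_j)$.
Under them the currents of the new VOA have spin $0$ or $1$, and $\fa_j$ consists of zero weight vectors of spin $1$.
(This is the setting of Tits' construction of Jordan algebras.)

Decompose $E=\sum E_a$ into $\fa_j$-weight vectors, and let $F_a$ be the adjoint of $E_a$.
Each $E_a$ is a highest weight vector of spin $1$, and $[E_a,E_b]=0$.
The Weyl element negates $\fa_j$ and $[E_a,F]$, and it exchanges $E_a$ with $-F_a$.
Therefore $[E_a,F]=[E,F_a]$, that is,
\[
 [E_a,F_{a-b}]=[E_{a+b},F_a]\quad\text{for all }b .
\]
There are finitely many weights, so these brackets vanish for $b\ne0$.
Thus the $E_a,F_a$ generate commuting copies of $\su(2)$, whose levels add up to $n_j$.
Their coroots span a space containing $\fa_j$, because $2A=[E,[F,A]]$ for $A\in\fa_j$.
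Embed these copies diagonally in $V_{A_1}^{\otimes n_j}$ and restrict to the commutant of $h$.
We obtain an embedding $W_j\to V_{\sqrt2R_j}$ which is the identity on $K_j$ and maps $\fa_j$ into $\h$.

Together these embed $W=K_E\otimes\bigotimes W_j$ in $V_M$.
The kernel of $L(0)-\sum\oo(\tw_j)$ contains $U$, and it meets $W$ exactly in $K$, as one sees in $V_M$.
So in both $V$ and $V_M$, the inner product between $W$ and $U$ factors through the projection to $K$.
Lemma \ref{amal} completes the proof of Proposition \ref{ii}.
\qed

\begin{cor}\label{abel}
Let $f$ be an isolated Ising vector and $\fa\subset\fp_f$ an abelian subspace.
Then $\la f,\fa\ra$ embeds in $V_M$ with $f\mapsto\hat e$ and $\fa\to\h$.
\end{cor}

\pf
Enlarge $\fa$ and take $e=f$. If $t$ is a vertex of type 4A, then $2t$ is a vertex of type 2B.
\qed

\section{A free and an isolated Ising vector}

In this section $e$ is free and $f$ is isolated.
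We write $\tau,\fk,\fp$ for $\tau_f,\fk_f,\fp_f$, and we fix a lattice current $\gamma\in\fm_e$.
We use Corollary \ref{abel} to regard abelian subspaces of $\fp$ as subspaces of $\h$.
The dual lattice of $M$ is $\hf M$. So for $H\in\fp$,
\begin{equation}\label{period}
 \exp(H/2)f=f\iff H\in M .
\end{equation}
A $\tau$-stable $\su(2)$ on which $\tau\ne1$ has a coroot $h\in\fp$, and $\exp(h/2)\in\exp(\fk)$.
By \eqref{period}, \emph{its level is even}.

\subsection{Two criteria}

\begin{lem}\label{crit1}
Let $H\in\fp$ have norm divisible by $8$.
Suppose $\exp(H/2)$ fixes $f$ and every element of $V_{\Z\gamma}$, and that $\exp(H/4)f\ne f$.
Then $(e,f)$ is standard. The last hypothesis is automatic if $H$ has norm $8$.
\end{lem}

\pf
By \eqref{period}, $H=\sqrt2\lambda$ with $\lambda\in E_8\setminus2E_8$ of norm divisible by $4$.
Exactly $128$ roots have odd inner product with $\lambda$.
So $f'=\exp(H/4)f$ satisfies $2^{10}(f|f')=16+112-128=0$.
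Also $\tau_{f'}\tau_f=\exp(H/2)$ is trivial on $\la V_{\Z\gamma},f,f'\ra$.
Now apply Corollary \ref{partner} and Proposition \ref{ff}.
\qed

\begin{lem}\label{three}
Let $a$ be an Ising vector and $w$ a Virasoro vector of central charge $c_n$ in a compact VOA.
If $\tau_aw=w$, $j(a,w)=0$ and $(a|w)=n/(8(n+3))$, then $\la a,w\ra\cong A(\hf,c_n^1)$, with $w$ corresponding to $u$.
\end{lem}

\pf
Write $w=\kappa a+w_0+y$, where $\kappa=4(a|w)$ and $w_0,y$ have $\oo(a)$-eigenvalues $0,\hf$.
From $w\circ w=2w$ we get $(y|y)=\kappa(1-\kappa)$ and $(\kappa a+w_0)\circ y=y$.
Let $T$ be the positive operator $w\circ$. Then $Ta=2\kappa a+y/2$ and $(Ty|y)=(y|y)$.
So the numbers $(a|T^ka)$ for $k\le3$ depend only on $n$.

Let $a'$ be the component of $a$ orthogonal to $w$. In $A(\hf,c_n^1)$ the Cauchy--Schwarz inequality
\[
 (a'|T^2a')^2\le(a'|Ta')(a'|T^3a')
\]
is an equality, because $T$ has only one eigenvalue other than $0$ and $2$.
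So it is an equality here, and $Ta'$ is an eigenvector of $T$.
Hence the span of $a,w,y$ is stable under $a\circ$ and $T$.
It also contains $y\circ y=Ty-y$, so it is a subalgebra.
Its structure constants are given by the inner products above. Theorem \ref{LY} applies.
\qed
\medskip

The vector $\eps'$ lies in the algebra generated by $V_{A_1}$ and a root $\su(2)$ of $E_8$, say $\fs_0$.
It commutes with the centralizer $E_7$ of $\fs_0$, and it has eigenvalue $1/16$ on the $\fs_0$-doublets in $E_8$.

\begin{lem}\label{crit2}
Let $A$ be a subalgebra containing $e$, with conformal vector $\w_A$, and let $\phi:A\to V_{E_8}$ be an embedding.
Let $w\in A$ be a Virasoro vector of central charge $c_n$.
Suppose that $\tau w=w$, that $f$ commutes with $\w_A-w$, and that $(f|w)=n/(8(n+3))$.
Suppose the same holds for $\eps'$ and the images under $\phi$. Then $(e,f)$ is standard.
\end{lem}

\pf
We have $j(f,w)=0$ because $f$ is isolated.
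The current $j(\eps',\phi w)$ lies in $\fm_{\eps'}$.
It is orthogonal to the currents of $V_{A_1}$, as these fix $\phi w$.
Since $\fm_{\eps'}$ projects injectively to $V_{A_1}$, this current vanishes too.
So Lemma \ref{three} applies to both pairs.
The vector $v$ of Theorem \ref{LY} commutes with $w$ and with $\w_A-w$, hence with $A$.
Therefore the inner product between $\la f,w\ra$ and $A$ factors through the projection to $\la w\ra$.
The same is true in $V_{E_8}\otimes V_{A_1}$, and Lemma \ref{amal} applies.
\qed
\medskip

Let $\fl$ be a $\tau$-stable Lie subalgebra.
A \emph{model} of $\fl$ is an isometric embedding in the currents of $V_{E_8}$ which maps $\fl\cap\fk$ into $E_7$
and $\fl\cap\fp$ into the doublets.
A simple ideal of level $k$ and dual Coxeter number $h^\vee$ contributes
\begin{equation}\label{inner}
 \frac{k}{32(k+h^\vee)}
\end{equation}
to $(f|\w_\fl)$ for each of its dimensions in $\fp$, and the same holds for a pair of ideals exchanged by $\tau$.
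A central dimension in $\fp$ contributes $1/32$.
In a model, $(\eps'|\w_\fl)$ is given by the same formula.

The following level one algebras with involution have models, and hence so do their stable subalgebras.
\begin{itemize}
\item[(M1)] $\so(8)\oplus\so(8)$ with the exchange of the factors.
Use $\so(16)\subset E_8$, and let a coroot of $\fs_0$ be a multiple of the complex structure on $\R^8\oplus\R^8$.
\item[(M2)] $E_6$ with fixed algebra $F_4$.
Write $E_8=F_4\oplus G_2\oplus(26\otimes7)$ and $E_6=F_4\oplus(26\otimes v)$.
Take $\fs_0\subset G_2$ with $v$ in the doublet part of $7$.
\item[(M3)] $\so(9)\oplus\su(2)$ with fixed algebra $\so(8)\oplus\su(2)$.
Write $\R^{16}=\R^8\oplus\R^4\oplus\R^4$.
Let $\fs_0$ act on the first $\R^4$ and $\su(2)$ on the second, and choose the ninth vector in the first $\R^4$.
\end{itemize}

\subsection{At least three fermions}

Suppose $\dim\fm_e\ge2$. Then $V_{\Z\gamma}\subset\la\fs\ra$ for some $\fs\cong\su(2)$ of level $2$.
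We will choose a $\tau$-stable subalgebra $\fl\supset\fs$.
If $\tau=1$ on $\fl$, then $e$ and $f$ commute. Otherwise one of the following will hold.

\medskip\noindent
(I) There is $H\in\fl\cap\fp$ of norm $8$ such that $\exp(H/2)$ is a central involution in the simply connected group of $\fl$.
This element is fixed by $\tau$, so it lies in the group of $\fl\cap\fk$. Then Lemma \ref{crit1} applies.

\medskip\noindent
(II) The algebra $\fl$ has a model, and up to an ideal contained in $\fk$ the pair $(\fl,\fl\cap\fk)$ is in the table below.
Subscripts denote levels.
\[
\begin{array}{c|l}
n&(\fl,\fl\cap\fk)\\ \hline
1&(\so(m+1)_1,\so(m)),\ m\ge2,\ \text{where }\so(3)_1=\su(2)_2\\
2&(\su(3)_2,\fu(2)),\ (\fsp(3)_1,\fsp(1)\oplus\fsp(2)),\ (F_{4,1},\so(9))\\
3&(\su(3)_2,\so(3)),\ (\su(3)_1^2,\su(3)),\ (\su(4)_2,\fu(3)),\ (\su(6)_1,\fsp(3)),\ (E_{6,1},F_4)\\
6&(G_{2,2},\so(4))\\
7&(G_{2,1}^2,G_2)
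\end{array}
\]
In each case $w=\w_\fl-\w_{\fl\cap\fk}$ has central charge $c_n$, and \eqref{inner} gives $(f|w)=n/(8(n+3))$.
Then Lemma \ref{crit2} applies with $A=\la\fl\ra$.

\medskip
By the classification of $\su(2)$'s of index two \cite{Dy}, there are two possibilities.
Either $\fs$ is a root $\su(2)$ of an ideal of level $2$, or $\fs\subset\fs_1\oplus\fs_2$ for
commuting root $\su(2)$'s of ideals of level $1$.
Let $\eta$ denote the coweight of $\so(m)$ which rotates one plane.
It has norm $k$ at level $k$, and $\exp(\eta)$ is a central involution of $\mathrm{Spin}(m)$.

\paragraph{(a) Level $2$.}
Let $\fl$ be generated by $\fs$ and $\tau\fs$.
It is in the list \eqref{list}, and $x\mapsto(x,\tau x)$ embeds it in (M1).
The cases $\su(2)$, $\su(3)$, $G_2$ and $(\so(6),\fu(3))$ satisfy (II).
In the other cases $\fl=\so(m)$, and up to triality $\fl\cap\fk=\so(p)\oplus\so(m-p)$.
So we can take $\eta\in\fp$, and $H=2\eta$ gives (I).

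\paragraph{(b) $\fs_1$ and $\fs_2$ lie in two ideals exchanged by $\tau$.}
Let $\fl_1$ be generated by $\fs_1$ and $\tau\fs_2$, and put $\fl=\fl_1\oplus\tau\fl_1$. This embeds in (M1).
If $\fl_1=\so(m)$ with $m\geq4$, then $H=(2\eta,-2\eta)$ gives (I). Otherwise (II) holds.

\paragraph{(c) $\fs_1$ and $\fs_2$ lie in one $\tau$-stable ideal.}
This ideal has level one, so $\tau$ acts trivially on each of its $\tau$-stable root $\su(2)$'s.
The non-trivial involutions with this property are those whose $(-1)$-eigenspace misses the minimal nilpotent orbit.
They are \cite{O}
\[
 (\so(m+1),\so(m)),\ (\su(2m),\fsp(m)),\ (\fsp(p+q),\fsp(p)\oplus\fsp(q)),\ (E_6,F_4),\ (F_4,\so(9)).
\]
In the three classical series, pass to the smallest $\tau$-stable subspace of the natural module containing the support of $\fs_1\oplus\fs_2$.
This gives an algebra $\fl$ with $m\le8$, $m\le4$ and $p,q\le2$ respectively.
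The cases $(\su(8),\fsp(4))$ and $p=q=2$ satisfy (I), with $H=\mathrm{diag}(1^4,(-1)^4)$ on $\mathbb C^8$.
The others satisfy (II). The orthogonal ones embed in (M3), and the rest embed in (M2).

\paragraph{(d) The remaining case.}
The algebras $\fl_i$ generated by $\fs_i$ and $\tau\fs_i$ commute. Put $\fl=\fl_1\oplus\fl_2$.
By \eqref{list} and the list in (c), each $\fl_i$ is either $\fs_i\subset\fk$, or $\so(m)$ with fixed algebra $\so(m-1)$ and $4\le m\le8$.
If both are of the second kind, $H=(2\eta,2\eta)$ gives (I).
If only one is, then (II) holds with the model (M3).

\subsection{Two fermions}

Suppose $\dim\fm_e=1$, so that $\gamma$ has eigenvalues $0,\pm1$ on $\g$.
Choose an inner conjugate $\gamma_0$ of $\gamma$ which minimizes $(\gamma_0|\tau\gamma_0)$.
Then $[\gamma_0,\tau\gamma_0]=0$. Write $\gamma_0=\gamma^++\gamma^-$ with $\gamma^+\in\fk$ and $\gamma^-\in\fp$.
By \eqref{KAK} we may assume $\gamma=\exp(J)\gamma_0$, where $J\in\fp$ is negated by $\exp(\gamma_0/2)$.

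The eigenvalues of $(\gamma_0,\tau\gamma_0)$ occurring in $J$ are among $\pm(1,1)$ and $\pm(1,-1)$.
A non-zero element of $\fp$ of the first kind would decrease $(\gamma_0|\tau\gamma_0)$ to second order.
So there is no such element, and $[\gamma^+,J]=0$.
Since $\exp(\gamma^-)=\exp(-\gamma^+)$ fixes $f$, we have $2\gamma^-\in M$.
Hence $d=(\gamma^-|\gamma^-)$ is an integer between $0$ and $4$.
If $d=0$, then $J=0$ and $e$ commutes with $f$.
If $d=2$, then Lemma \ref{crit1} applies with $H=2\gamma^-$.

\paragraph{The case $d=3$ does not occur.}
Some minimal vector of $M$ has inner product $3$ with $\gamma^-$.
So $f$ has a non-zero component $f_3$ of $\gamma_0$-eigenvalue $3$.
It lies in top levels of copies of $V_{\Z\gamma_0+3\gamma_0/4}$, and therefore $x=(e^{-\gamma_0})_{(2)}f_3$ is a non-zero vector of weight one.
Its eigenvalues under $(\gamma_0,\tau\gamma_0)$ are $(-1,-1)$.
Any element of $\fk$ commuting with $\gamma^-$ commutes with $f_3$, and so it is orthogonal to $x$.
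Thus $x$ lies in the complexification of $\fp$, contrary to the previous paragraph.

\paragraph{The case $d=1$.}
Here $\nu=2\gamma^-$ is a minimal vector of $M$, so it is a lattice current.
The algebra $V_{\Z\nu}$ contains an Ising vector orthogonal to $f$, and a complementary one $w$ with $(f|w)=1/32$.
Apply Lemma \ref{lie}(1) to $\gamma^-$ and $J$ in the centralizer of $\gamma^+$.
The levels are even and add up to at most $2$.
So either $J=0$, or $\nu$ and $J$ generate a $\tau$-stable $\fs\cong\su(2)$ of level $2$.
Put $A=\la\gamma^+,V_{\Z\nu},J,V_{\Z\gamma_0}\ra$.

Choose roots $\beta_1,\beta_2$ of $D_4$ with $(\beta_1|\beta_2)=1$, and put $\beta=\beta_1-\beta_2$.
In (M1), use the $\su(2)$ of level $2$ in $\fs_\beta\oplus\fs_\beta$ which is stable under the exchange and has coroot $(\beta,-\beta)$.
Send $\fs$ to it equivariantly.
If $J=0$, send $V_{\Z\nu}$ into its affine VOA, so that the Ising vector orthogonal to $f$ goes to the one orthogonal to $\eps'$.
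Send $\gamma^+$ to $\hf(\beta_1+\beta_2,\beta_1+\beta_2)$.
Then $\gamma_0$ goes to the lattice current $(\beta_1,\beta_2)$.
Lemmas \ref{lat} and \ref{crit2} apply, with $n=1$.

\paragraph{The case $d=4$.}
If $\gamma_0\notin M$, then Lemma \ref{crit1} applies with $H=2\gamma_0$. So assume $\gamma_0\in M$.
Then exactly one Ising vector $e^-$ of $V_{\Z\gamma_0}$ is orthogonal to $f$.
Let $\fl$ be generated by $\gamma_0$ and $J$, and use the notation of Lemma \ref{lie}(1), with $h_0=2\gamma_0^\perp$.
Each $\fs_i$ is $\tau$-stable, with $h_i\in\fp$ and a coroot $K_i\in\fk$.
By \eqref{period} all $h_i$ lie in $M$, including $h_0$. Their norms are $4m_i$, with $\sum_{i\ge0}m_i=4$.
If some of the $m_i$ add up to $2$, then Lemma \ref{crit1} applies to the sum of the corresponding $h_i$.
Five cases remain.

Put $A=\la\fl,V_{\Z\gamma_0}\ra$, and let $\fa'$ be the span of the $K_i$.
The algebra $C=\la e^-,\fa'\ra$ commutes with $f$.
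It does not contain $\gamma_0$, so $e^-$ is isolated in it.
Apply Corollary \ref{abel} to $e^-$ and $\fa'$.
Since $\exp(K_i/2)=\exp(h_i/2)$ fixes $e^{\gamma_0}$, each $K_i$ becomes a vector of $M$ of norm $4m_i$.
If $m_0=0$, then $r=\exp(\sum K_i/4)$ fixes $f$ and negates $\gamma_0$.
So $r$ fixes $e^-$, and $\sum K_i\in2M$.
This determines the root system $R=\bigoplus R_j$ orthogonal to $\fa'$, as in the table below.

The component of $e^-$ of $\fa'$-weight zero is $\frac1{16}\w_{\fa'}+\sum\frac{h_j+2}{32}\tw_j$,
where $h_j$ again denotes the Coxeter number of $R_j$.
The numbers $h_j$ are distinct, so each $\tw_j$ lies in $C$.
Put $w=\w_\fl-\w_{\fa'}-\sum\tw_j$. Then $(f|w)=(f|\w_\fl)$, and \eqref{inner} gives the following values.
\[
\begin{array}{c|ccccc}
(m_0;m_1,\dots)&(4;\,)&(3;1)&(1;3)&(0;3,1)&(0;4)\\ \hline
\text{central charge of }\w_\fl&1&5/2&13/4&15/4&12/5\\
R&E_8&E_7&E_6A_1&E_6&E_7\\
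\text{central charge of }w&1/2&4/5&25/28&25/28&7/10\\
(f|w)&1/32&1/16&5/64&5/64&1/20\\
n&1&3&5&5&2
\end{array}
\]

It remains to construct $\phi$.
Let $\sigma$ be a Chevalley involution of $\so(8)$, and consider the level $2$ subalgebra $\{(x,\sigma x)\}$ of (M1).
Choose orthogonal roots $\beta_1,\dots,\beta_4$ of $D_4$. Their half sum $\beta_0$ is a root.
Embed $\fs_i$ equivariantly and diagonally in $m_i$ of the four corresponding $\su(2)$'s, using disjoint sets.
Send $h_0$ to the sum of the remaining coroots.
This is a model of $\fl$, and $\gamma_0$ goes to the coroot $\hat\gamma$ of $\beta_0$.

The $\su(2)$ of $\beta_0$ is generated by three free fermions, and the current formed from two of them commutes with $\eps'$.
Hence $\hat\gamma$ is a lattice current, and an Ising vector $\hat e^-$ of $V_{\Z\hat\gamma}$ is orthogonal to $\eps'$.
It is unique, since $(\eps'|e_{\hat\gamma}(\zeta))$ is a non-negative trigonometric polynomial of degree one with mean $1/64$.
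We extend the model to $A$ by Lemma \ref{lat} so that $e^-\mapsto\hat e^-$.
If $m_0>0$, there is no constraint on the image of $e^{\gamma_0}$.
If $m_0=0$, the image is prescribed up to sign.
In that case $r$ fixes exactly two Ising vectors on each side, among them $e^-$ and $\hat e^-$, so one sign works.
Now $\eps'$ commutes with $\phi(C)$, and Lemma \ref{crit2} applies.

We have proved the following.

\begin{prop}\label{fi}
A pair consisting of a free and an isolated Ising vector is standard.
\end{prop}

\section{The main theorems}

\paragraph{Proof of Theorem \ref{main}.}
By Propositions \ref{ff} and \ref{fi}, we may assume that $e$ and $f$ are both isolated.
If there is no vertex of type 4A, then Proposition \ref{ii} embeds the pair in $V_M\subset V_{E_8}$,
and Lemma \ref{conj} shows that it is standard.
At a vertex of type 4A, the vectors $a_0=e$ and $a_2$ are orthogonal.
The product $\tau_{a_0}\tau_{a_2}$ fixes $a_0$, $a_1$ and $\fa$, so it is trivial on $\la e,f,\fa\ra$.
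By Corollary \ref{partner}, this algebra lies in a compact VOA in which $e$ is free.
Then Proposition \ref{ff} or Proposition \ref{fi} applies.
\qed

\paragraph{Proof of Theorem \ref{generic}.}
The condition that $\la\eps,g\eps\ra$ contains all currents is a rank condition on finitely many vectors that depend analytically on $g$.
So it is enough to find one generating pair.

The Miyamoto involution $\tau$ of $\hat e\in V_M\subset V_{E_8}$ is $-1$ on the Cartan subalgebra $\h$.
Its connected centralizer $K$ in $E_8$ therefore contains lifts of all Weyl group elements.
For generic $k\in K$, the vector $e=k\hat e$ has a non-zero component $e_\beta$ at every lattice vector $\beta$ of norm $4$.
Put $f=\exp(t)e$ with $t\in\h$. The component of $e_{(2)}f$ at a root $\alpha$ is
\[
 \sum_\beta e^{2\pi i(\beta|t)}(e_{\alpha-\beta})_{(2)}e_\beta .
\]
The terms with $(\beta|\beta)=4$ and $(\alpha|\beta)=1$ are non-zero.
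So for generic $t$ the sum is non-zero for every root $\alpha$.
Moreover $\tau_f\tau_e=\exp(2t)$ generates a dense subgroup of the maximal torus, which therefore preserves $\la e,f\ra$.
Hence $\la e,f\ra$ contains all root vectors and equals $V_{E_8}$.

By Lemma \ref{conj}, the Ising vectors of $V_{E_8}$ form a manifold of dimension $248-105=143$.
The group $E_8$ acts freely on the generating pairs, and its orbits are the isomorphism classes.
The quotient has dimension $2\cdot143-248=38$.
\qed

\begin{rem}
Theorem \ref{main} lists all pairs, but with repetitions, and we have not described when two members of the families are isomorphic.
By Theorems \ref{main} and \ref{generic}, the supremum of the central charges of the algebras $\la e,f\ra$ lies between $8$ and $9$.
Its exact value is not determined here.
\end{rem}

\end{document}
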